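\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{q}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{constr}{Construction}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\tsat}{tsat}

\title{Twin-free $K_r$-saturated Graphs and Maximally Independent Triples: a Short Proof of Calbet's Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A graph is twin-free if its vertices have distinct neighbourhoods. Calbet proved that the least number of edges in a twin-free $K_r$-saturated graph on $n$ vertices lies between $(r+2)n+o(n)$ and $(r+3)n+o(n)$, and that it is at least $(5+2/3)n+o(n)$ when $r=3$. We give a short, self-contained proof. Both lower bounds rest on one lemma: in a $K_3$-free graph on $m$ vertices, a family of maximally independent triples, no two of which share two vertices, has at most $m+512$ members.
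\end{abstract}

\section{Introduction}

A graph is $K_r$-saturated if it has no clique of size $r$ and any two non-adjacent vertices have a clique of size $r-2$ in their common neighbourhood. Let $\sat(n,K_r)$ be the least number of edges in such a graph on $n$ vertices. Erd\H{o}s, Hajnal and Moon \cite{EHM} proved that $\sat(n,K_r)=(r-2)n-\binom{r-1}{2}$ for $n\geq r$, the minimum being attained only by the join of $K_{r-2}$ and an independent set. The survey \cite{Survey} covers many later developments.

All vertices of that independent set are twins, meaning that their neighbourhoods are equal. Calbet \cite{Calbet} asked what it costs to forbid twins. He defined $\tsat(n,K_r)$ as the least number of edges in a twin-free $K_r$-saturated graph on $n$ vertices and proved the following (Theorem 2 in \cite{Calbet}, where the error terms are stated as $o(n)$). Throughout, implied constants depend only on $r$.

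\begin{theorem}\label{main}
The following hold for large $n$.
\begin{enumerate}
\item For every integer $r\geq 3$,
$$(r+2)n-O(n/\log n)\leq \tsat(n,K_r)\leq (r+3)n+O(n^{4/5}) \ .$$
\item For $r=3$,
$$\left(5+\frac23\right)n-O(n/\log n)\leq \tsat(n,K_3)\leq 6n+O(n^{4/5}) \ .$$
\end{enumerate}
\end{theorem}

We give a simpler proof, which relies on no outside results. We keep Calbet's strategy of passing to a small vertex cover and studying the neighbourhoods of the remaining vertices. What changes is the way those neighbourhoods are counted, which is where the difficulty lies.

In \cite{Calbet}, neighbourhoods of sizes $r-2$, $r-1$, $r$ and $r+1$ are counted separately, with the help of four structural lemmas (Lemmas 7--10 there). We treat them together by one colouring argument. Part 2 is derived in \cite{Calbet} from a further edge estimate (Lemma 11) and from the sharp bound $m+O(1)$ on the number of maximally independent triples in a $K_3$-free graph on $m$ vertices (Theorem 9), whose proof is a long analysis of four cases. We need the sharp bound only for families in which no two triples share two vertices, and for these it has a short proof. A random deletion argument shows that this special case is enough.

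Several ingredients come from earlier work. He, Nie and Spiro \cite{HNS} first proved that there are $O(m)$ maximally independent triples. They also coloured a $K_3$-free graph by adjacency to a fixed maximally independent set, an idea we adapt to $K_r$-free graphs. The graph behind the upper bounds appears in both \cite{HNS} and \cite{Calbet}. The existence of a small vertex cover is due to Pikhurko \cite{Pikhurko}, with the bound used here due to Calbet \cite{Cover}. Smaller debts are noted where they occur.

Section \ref{systems} states the two results that give the lower bounds, section \ref{proofs} contains the proofs, and section \ref{open} discusses the remaining gap.

\section{Systems}\label{systems}

In this section we describe the reduction to a problem about set families and state the estimates we need. We write $x\sim y$ for adjacency, $\Gamma(x)$ and $d(x)$ for the neighbourhood and degree of $x$, and $\Gamma[R]$ for the set $R$ together with all neighbours of its vertices.

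The first step is to find a small vertex cover, that is, a small set meeting every edge.

\begin{lemma}\label{cover}
Let $r\geq3$ and $D\geq 1$ be integers. Every $K_r$-saturated graph $G$ has a vertex cover of size at most $2e(G)/D+2D4^D$.
\end{lemma}

Every edge lies inside the cover or joins it to an outside vertex. The next definition, which is Calbet's with repeated sets excluded, records what saturation says about the neighbourhoods of the outside vertices.

\begin{definition}\label{system}
An \emph{$r$-system} $(H,\mathcal F)$ consists of a $K_r$-free graph $H$ and a family $\mathcal F$ of distinct subsets of $V(H)$ such that:
\begin{enumerate}
\item[(a)] no member of $\mathcal F$ contains an $(r-1)$-clique;
\item[(b)] if $S\in\mathcal F$ and $x\in V(H)\setminus S$, then $\Gamma(x)\cap S$ contains an $(r-2)$-clique;
\item[(c)] the intersection of any two distinct members of $\mathcal F$ contains an $(r-2)$-clique.
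\end{enumerate}
\end{definition}

Thus a $3$-system is an intersecting family of maximally independent sets in a $K_3$-free graph. The following is immediate from the definition of saturation.

\begin{obs}\label{reduction}
If $C$ is a vertex cover of a twin-free $K_r$-saturated graph $G$, then $H=G[C]$ and $\mathcal F=\{\Gamma(v):v\notin C\}$ form an $r$-system, with $|\mathcal F|=|G|-|C|$ and $e(G)=e(H)+\sum_{S\in\mathcal F}|S|$.
\end{obs}

It is therefore enough to show that few members of $\mathcal F$ are small and that, when $r=3$, members of size $5$ force edges in $H$.

\begin{theorem}\label{estimates}
Let $r\geq 3$ and let $(H,\mathcal F)$ be an $r$-system with $|H|=m\geq1$.
\begin{enumerate}
\item Only $O(m)$ members of $\mathcal F$ have size at most $r+1$.
\item If $r=3$ and $s$ members of $\mathcal F$ have size $5$, then $e(H)\geq 2s/3-O(m)$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{proofs}

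In this section we first prove two lemmas on maximally independent sets. We then prove Theorem \ref{estimates}, Lemma \ref{cover} and finally Theorem \ref{main}. We start with a standard observation.

\begin{obs}\label{link}
Let $R$ be an independent set in a $K_3$-free graph $H$.
\begin{enumerate}
\item If $S\supseteq R$ is maximally independent in $H$, then $S\setminus R$ is maximally independent in $H-\Gamma[R]$.
\item If $x,y\notin R$ are distinct and $R\cup\{x\}$ and $R\cup\{y\}$ are maximally independent, then $x$ and $y$ are the only vertices of $H-\Gamma[R]$. In particular, $R$ lies in at most two maximally independent sets of size $|R|+1$.
\end{enumerate}
\end{obs}

Part 1 is clear. In part 2, a third vertex of $H-\Gamma[R]$ would form a triangle with $x$ and $y$.

Call a family of triples \emph{linear} if any two of its members share at most one vertex. The next lemma is the heart of the paper. The configuration in its proof is the one in Case 1 of Theorem 9 in \cite{Calbet}, except that we allow the sets $T_i$ to overlap. Looking at a single edge outside the configuration is what removes the need for cases.

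\begin{lemma}\label{triples}
Let $H$ be a $K_3$-free graph on $m$ vertices.
\begin{enumerate}
\item Every linear family $\mathcal T$ of maximally independent triples in $H$ has at most $m+512$ members.
\item $H$ has $O(m)$ maximally independent triples.
\end{enumerate}
\end{lemma}

\begin{proof}
If every member of $\mathcal T$ has a vertex lying in no other member, then $|\mathcal T|\leq m$. Otherwise there are $T,T_1,T_2,T_3\in\mathcal T$ such that, after naming the vertices, $T=\{1,2,3\}$ and $T_i\cap T=\{i\}$. We show that $U=T_1\cup T_2\cup T_3$ is a vertex cover. This proves part 1, since $|U|\leq 9$ and a maximally independent set is determined by its intersection with a vertex cover.

Let $i,j,k$ be $1,2,3$ in any order. By maximality, the bipartite graph between the pairs $T\setminus\{i\}$ and $T_i\setminus\{i\}$ has no isolated vertex, so it has a perfect matching. We may therefore write $T_i=\{i,x_{ij},x_{ik}\}$ with $x_{ij}\sim j$ and $x_{ik}\sim k$. A vertex outside $T_i$ has a neighbour in $T_i$, and a neighbour of $j$ cannot be adjacent to $x_{ij}$. Hence
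\begin{equation}\label{one}
\text{if $y\notin T_i$, $y\sim j$ and $y\not\sim i$, then $y\sim x_{ik}$, and so $y\not\sim k$.}
\end{equation}
We have $x_{ij}\neq k$, and $x_{ij}\neq x_{ki}$ because only the latter is adjacent to $i$. So $x_{ij}\notin T_k$ unless $x_{ij}=x_{kj}$, and \eqref{one} with $i$ and $k$ interchanged gives
\begin{equation}\label{two}
\text{if $x_{ij}\not\sim k$ and $x_{ij}\neq x_{kj}$, then $x_{ij}\sim x_{ki}$.}
\end{equation}

Suppose that $vw$ is an edge disjoint from $U$. Both ends have a neighbour in $T$ and they have no common neighbour, so we may assume that $v\sim1$ and $w\sim 2$, whence $v\not\sim2$ and $w\not\sim1$. Applying \eqref{one} twice to each end shows that
$$v\sim 1,\ x_{23},\ x_{32} \qquad\text{and}\qquad w\sim 2,\ x_{13},\ x_{31} \ .$$
As $H$ is $K_3$-free, it follows that $x_{13}\not\sim2$, $x_{23}\not\sim1$, $x_{32}\not\sim 1$ and $x_{13}\neq x_{23}$. By \eqref{two},
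$$x_{13}\sim x_{21}\qquad\text{and}\qquad x_{23}\sim x_{12} \ .$$
Now $x_{21}\not\sim3$, since both are adjacent to $x_{13}$. Also $x_{21}\neq x_{31}$ and $x_{32}\neq x_{12}$, as otherwise $w,x_{13},x_{21}$ or $v,x_{23},x_{12}$ would be a triangle. So \eqref{two} gives $x_{21}\sim x_{32}$ and $x_{32}\sim x_{13}$. Then $x_{13},x_{21},x_{32}$ is a triangle, a contradiction.

For part 2, Observation \ref{link} shows that each maximally independent triple shares a pair with at most three others. We can thus greedily choose a linear family containing at least a quarter of these triples, and apply part 1.
\end{proof}

We next turn the bound for triples into an edge bound for sets of size $4$. As in \cite{Calbet}, the number of such sets through a vertex is compared with its number of non-neighbours.

\begin{lemma}\label{quadruples}
If a $K_3$-free graph $H$ on $m$ vertices has $s$ maximally independent sets of size $4$, then $e(H)\geq 2s/3-O(m)$.
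\end{lemma}

\begin{proof}
Call a triple $R$ \emph{shared} if it lies in two of these sets. By Observation \ref{link}, $H-\Gamma[R]$ then has exactly two vertices. Delete each vertex of $H$ independently with probability $1/2$. With probability $1/32$, the vertices of $R$ survive and the other two do not, so that $R$ is maximally independent in the remaining graph. Taking expectations and using part 2 of Lemma \ref{triples}, we see that there are $O(m)$ shared triples. Each lies in only two of our sets, so the family $\mathcal G$ of those sets containing no shared triple has size $s-O(m)$.

Let $s(a)$ be the number of members of $\mathcal G$ containing the vertex $a$. Removing $a$ from them leaves a linear family of maximally independent triples in $H-\Gamma[\{a\}]$. If $a\in S\in\mathcal G$, then every vertex of that graph equals or is adjacent to a vertex of $S\setminus\{a\}$. Put $f(b)=d(b)+200$ and $f(S)=\sum_{b\in S}f(b)$. Part 1 of Lemma \ref{triples} gives
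$$s(a)\leq 512+\sum_{b\in S\setminus\{a\}}\bigl(d(b)+1\bigr)\leq f(S)-f(a) \ .$$
Therefore
$$2e(H)+200m=\sum_{a\in V(H)}f(a)\geq\sum_{S\in\mathcal G}\sum_{a\in S}\frac{f(a)}{s(a)}\geq\sum_{S\in\mathcal G}\sum_{a\in S}\frac{f(a)}{f(S)-f(a)}\geq\frac43|\mathcal G| \ .$$
The last step is Nesbitt's inequality in four variables: the function $x/(1-x)$ is convex on $[0,1)$, and the four numbers $f(a)/f(S)$ have mean $1/4$.
\end{proof}

We can now prove the estimates for systems.

\begin{proof}[Proof of Theorem \ref{estimates}]
For part 1, we may assume that all members of $\mathcal F$ have size at most $r+1$ and that $\mathcal F$ has a member $S_0$. Give each vertex of $S_0$ a colour of its own, and give every other vertex $x$ the colour $\Gamma(x)\cap S_0$. There are $O(1)$ colours. Two vertices of the same colour have the same neighbours in $S_0$. By (b) these include an $(r-2)$-clique, so the two vertices are non-adjacent.

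For each $S\in\mathcal F\setminus\{S_0\}$, use (c) to choose an $(r-2)$-clique $K\subseteq S\cap S_0$, and list $S\setminus K$ as $x_1,\dots,x_k$, where $k\leq3$. The \emph{type} of $S$ records $K$, the sequence of colours of the $x_i$, and the pairs $i,j$ for which $x_i\sim x_j$. There are $O(1)$ types, so it suffices to count the sets of one type.

Let $S\neq S'$ have this type, with lists $(x_i)$ and $(x_i')$, and choose $i$ with $x_i'\notin S$. By (b), there is an $(r-2)$-clique $Q\subseteq\Gamma(x_i')\cap S$. It avoids $x_i$, which has the same colour as $x_i'$. By (a) it is not contained in $S'$, so it contains some $x_j\notin S'$ with $j\neq i$. Thus the lists differ in both positions $i$ and $j$.

It follows that the type has at most $m$ sets if $k\leq2$. The same is true if the entry in some fixed position determines the set. So assume that $k=3$ and that, for each $h\in\{1,2,3\}$, we can take $S$ and $S'$ above with $x_h=x_h'$. Then $\{h,i,j\}=\{1,2,3\}$ and $Q\setminus\{x_j\}\subseteq K\cup\{x_h\}$. As $x_i$ and $x_i'$ have the same neighbours in $K\cup\{x_h\}$, the vertex $x_i$ is adjacent to all of $Q\setminus\{x_j\}$, so $x_i\not\sim x_j$ by (a). Letting $h$ vary, we see that the lists of this type are independent sets.

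In particular $x_h\notin Q$, so $Q\setminus\{x_j\}$ consists of $r-3$ common neighbours of $x_i$ and $x_j$ in $K$. By (a), neither vertex is adjacent to all of $K$. Letting $h$ vary again, we obtain a set $A\subseteq K$ of size $r-3$ such that every list of this type lies in
$$W=\{x\in V(H)\setminus K:\Gamma(x)\cap K=A\} \ .$$
The graph $H[W]$ is $K_3$-free because $H$ is $K_r$-free. For any $S$ of this type and $x\in W\setminus S$, the clique given by (b) is not $K$, so $x$ has a neighbour in $S\setminus K$. Hence each $S\setminus K$ is a maximally independent triple in $H[W]$, and part 2 of Lemma \ref{triples} completes the proof of part 1.

For part 2, we may assume that all members of $\mathcal F$ have size $5$ and that $s\geq 1$. We reduce to Lemma \ref{quadruples} in the manner of Lemma 7 in \cite{Calbet}. Since $\mathcal F$ is intersecting, some vertex $z$ lies in at least $s/5$ members. If it lies in all of them, apply Lemma \ref{quadruples} to $H-\Gamma[\{z\}]$. Otherwise some member $S$ avoids $z$, and every member containing $z$ contains one of the five pairs $\{z,y\}$ with $y\in S$. By Observation \ref{link} and Lemma \ref{triples}, each pair lies in $O(m)$ members. So $s=O(m)$, and the inequality is trivial.
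\end{proof}

For completeness we prove the vertex cover lemma. As in \cite{Cover}, the proof uses pairs of sets. Its last step is the well-known random proof of a weak form of Bollob\'as's Two Families Theorem \cite{Bollobas}.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $L$ be the set of vertices of degree at most $D$, and let $u_1v_1,\dots,u_kv_k$ be a maximal induced matching in $G[L]$. By maximality, the union of $V(G)\setminus L$ and all the sets $\Gamma(u_i)\cup\Gamma(v_i)$ is a vertex cover. Its size is at most $2e(G)/D+2Dk$, so it remains to show that $k\leq4^D$.

Put $A_i=\Gamma(u_i)\setminus\Gamma(v_i)$ and $B_i=\Gamma(v_i)$. For $i\neq j$, the non-adjacent vertices $u_i$ and $v_j$ have an $(r-2)$-clique in their common neighbourhood. This clique is not contained in $\Gamma(v_i)$, since $G$ is $K_r$-free, so $A_i\cap B_j\neq\emptyset$. Hence, for a uniformly random set $X\subseteq V(G)$, the $k$ events ``$A_i\subseteq X$ and $B_i\cap X=\emptyset$'' are mutually exclusive. Each has probability at least $4^{-D}$.
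\end{proof}

The upper bounds use the following graph, from section 2 of \cite{HNS} and Construction 1 of \cite{Calbet}.

\begin{constr}\label{construction}
Let $l\geq2$ and $[l]=\{1,\dots,l\}$. The graph $H_l$ has an isolated vertex $z$ and the vertices $(i,p,q)\in\mathbb Z_5\times[l]^2$. Its edges join $(i,p,q)$ to $(i+1,p',q')$ whenever $q\neq p'$. It is $K_3$-free because $C_5$ is. For each $w\in[l]^{\mathbb Z_5}$, let
$$S_w=\{z\}\cup\{(i,w_i,w_{i+1}):i\in\mathbb Z_5\} \ .$$
These $l^5$ sets are distinct and independent. They are maximally independent, since a vertex $(i,p,q)\notin S_w$ is adjacent to $(i-1,w_{i-1},w_i)$ if $p\neq w_i$, and to $(i+1,w_{i+1},w_{i+2})$ if $q\neq w_{i+1}$.

For distinct vertices $x,y$ with $y\neq z$, some $S_w$ contains $x$ but not $y$. Indeed, if $x$ and $y$ have the same first coordinate, any $S_w$ containing $x$ will do. Otherwise, the condition $x\in S_w$ leaves free one of the two coordinates of $w$ that decide whether $y\in S_w$.
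\end{constr}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the lower bounds. Let $G$ be a twin-free $K_r$-saturated graph on $n$ vertices. We may assume that $e(G)\leq(r+3)n$. Lemma \ref{cover} with $D=\lfloor\frac14\log_2n\rfloor$ gives a vertex cover of size $m=O(n/\log n)$. Let $(H,\mathcal F)$ be the $r$-system of Observation \ref{reduction}. By part 1 of Theorem \ref{estimates}, $n-O(m)$ members of $\mathcal F$ have size at least $r+2$, so $e(G)\geq(r+2)n-O(m)$. If $r=3$ and $s\leq n$ members have size $5$, then part 2 of Theorem \ref{estimates} also applies, and
$$e(G)\geq e(H)+6n-s-O(m)\geq 6n-\frac s3-O(m)\geq\left(5+\frac23\right)n-O(m) \ .$$

For the upper bounds, first let $r=3$. Take $l=\lceil n^{1/5}\rceil$ in Construction \ref{construction} and put $m=|H_l|=5l^2+1$. For large $n$ we have $m^2\leq n-m\leq l^5$. So we can choose a family $\mathcal F$ of exactly $n-m$ sets $S_w$ which includes, for all distinct $x,y$ with $y\neq z$, a set containing $x$ but not $y$. For each $S\in\mathcal F$, add to $H_l$ a vertex $v_S$ with neighbourhood $S$. The resulting graph is $K_3$-free. Add edges to it until it becomes a $K_3$-saturated graph $G$.

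Each $v_S$ already had a common neighbour with each of its non-neighbours, because $S$ is maximally independent and all members of $\mathcal F$ contain $z$. So no new edge meets a vertex $v_S$, and $e(G)\leq6n+m^2=6n+O(n^{4/5})$. Moreover, $G$ is twin-free: the vertices $v_S$ have distinct neighbourhoods, any two vertices of $H_l$ are distinguished by some $v_S$, and the vertices of $H_l$ are exactly those with a neighbour of the form $v_S$.

For general $r$, take this graph on $n-r+3$ vertices and add $r-3$ vertices adjacent to all others. This gives a twin-free $K_r$-saturated graph on $n$ vertices, at a cost of at most $(r-3)n$ edges.
\end{proof}

\section{Open problems}\label{open}

Calbet conjectures that the upper bounds in Theorem \ref{main} are asymptotically tight, and our proof does not narrow the gap. For $r=3$, a positive answer to the following question would give $\tsat(n,K_3)=6n+o(n)$ with no other change to the argument.

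\begin{q}
Can the constant $2/3$ in Lemma \ref{quadruples} be replaced by $1$?
\end{q}

It cannot be replaced by anything larger than $2$. To see this, take two disjoint copies of $K_{l,l}$ and remove a perfect matching from each. This graph has $4l$ vertices, fewer than $2l^2$ edges and at least $l^2$ maximally independent sets of size $4$.

\end{document}
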